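\documentclass[reqno]{amsart}
\usepackage{amssymb}
\usepackage{amsfonts}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{claim}{Claim}
\newtheorem{example}{Example}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Hs}{\mathcal{H}^{s}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\bi}{\mathbf{i}}
\newcommand{\bj}{\mathbf{j}}
\newcommand{\bk}{\mathbf{k}}

\begin{document}
\title[Lipschitz classification with exact overlaps]{Lipschitz classification of self-similar sets with exact overlaps}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
In this paper, we determine exactly which sets of the class $\cA(\lambda,n,m)$ of Jiang, Wang and Xi are Lipschitz equivalent to a dust-like self-similar set. The answer is an explicit arithmetic condition on $(n,m)$. It forces $m$ to be a square, and for $m=1$ it holds only when $n=3$. We deduce it from a complete Lipschitz classification of the totally disconnected self-similar sets in $\R^d$ with commensurable ratios, weak separation and finitely many types of exact overlaps. This extends the theorem of Xi and Xiong beyond the open set condition. We also characterize, with no separation assumption, the self-similar sets with commensurable ratios that are equivalent to a given dust-like set.
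\end{abstract}

\maketitle

\section{Introduction}

A finite family $\{S_i\}_i$ of contracting similitudes of $\R^d$, with ratios $r_i$, generates a self-similar set $E=\bigcup_iS_i(E)$ \cite{H}. The set is \textbf{dust-like} if this union is disjoint. For dust-like sets, and more generally under the open set condition (\textbf{OSC}), the dimension $s=\dim_HE$ satisfies
\begin{equation}\label{moran}
\sum\nolimits_ir_i^s=1.
\end{equation}
Below, a self-similar set always comes with a generating family and has more than one point, and the ambient space is taken to be its affine hull. Its ratios are \textbf{commensurable} if they generate a cyclic multiplicative group. The generator of this group in $(0,1)$ is then denoted by $r_E$.

Formula (\ref{moran}) fails in the presence of exact overlaps. A basic example is the following class from \cite{JWX}. Let $1\le m\le n-2$ and $f_i(x)=\lambda x+c_i$, where $0=c_1<\dots<c_n=1-\lambda$. Put $I=[0,1]$. Suppose that $f_i(I)\cap f_{i+1}(I)$ has length $\lambda^2$ for exactly $m$ indices $i$ and has at most one point for the others. Then the self-similar set $E$ generated by $\{f_i\}_{i=1}^n$ is said to belong to $\cA(\lambda,n,m)$. Its dimension is $-\log\beta/\log\lambda$, where
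\begin{equation*}
P(x)=x^2-nx+m=(x-\beta)(x-\beta'),\qquad 0<\beta'<1<\beta.
\end{equation*}

We write $E\simeq F$, and call $E$ and $F$ Lipschitz equivalent, if there is a bi-Lipschitz bijection between them. The earlier results closest to ours are as follows.

(1) Cooper and Pignataro \cite{CP} and Falconer and Marsh \cite{FM} found algebraic obstructions to the equivalence of dust-like sets. Rao, Ruan and Xi \cite{RRX} solved a problem of David and Semmes \cite{DS} on sets with touching pieces. For commensurable ratios, Xi and Xiong classified the dust-like sets \cite{XX3} and, by means of an ideal class, all totally disconnected sets with the \textbf{OSC} \cite{XX1}. They also treated dust-like graph-directed sets with a single ratio $r$ when $r^{-s}$ is an integer \cite{XX2}. G\'asp\'ar \cite{G} recently characterized the existence of Lipschitz surjections between dust-like sets of equal dimension with commensurable ratios.

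(2) For sets with exact overlaps, sufficient conditions for equivalence were given by Guo, Li, Wang and Xi \cite{GLWX}, by Chen, Jiang and Li \cite{CJL}, and by Luo \cite{L}. In particular, \cite{GLWX} provides a set in $\cA(\lambda,3,1)$ that is equivalent to a dust-like set.

(3) Jiang, Wang and Xi \cite{JWX} gave a necessary condition. If a set in $\cA(\lambda,n,m)$ is equivalent to a dust-like set, then $P(x^k)$ is reducible for some $k\ge2$, and hence $m$ is a perfect power.

Our first result replaces (3) by a necessary and sufficient condition. For positive integers $a,b$, define
\begin{equation}\label{trace}
t_0=a,\qquad t_1=a^2+2b,\qquad t_{i+1}=t_i^2-2b^{2^i}\quad(i\ge1).
\end{equation}

\begin{theorem}\label{T:1}
Let $E\in\cA(\lambda,n,m)$ with $E\ne[0,1]$. The following are equivalent.
\begin{enumerate}
\item[(a)] $E$ is Lipschitz equivalent to a dust-like self-similar set.
\item[(b)] $E$ is Lipschitz equivalent to a self-similar set with the \textbf{OSC}.
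\item[(c)] There are positive integers $a,b,j$ such that
\begin{equation*}
m=b^{2^j},\quad n=t_j,\quad\text{and every prime factor of }t_0t_1\cdots t_{j-1}\text{ divides }b.
\end{equation*}
\end{enumerate}
If (c) holds and $k=2^j$, then $x^2-ax-b$ divides $P(x^k)$, and in (a) one may take a subset of $\R$ generated by $a$ maps of ratio $\lambda^{1/k}$ and $b$ maps of ratio $\lambda^{2/k}$.
\end{theorem}

Thus $m$ must be a square, which rules out the values $8,27,32,\dots$ left open in \cite{JWX}.

\begin{example}
For $m\le24$, the pairs with $m\le n-2$ that satisfy (c) are exactly
\begin{equation*}
(n,m)=(3,1),\ (4^i+4,4),\ (9^i+6,9),\ (4^{i+1}+8,16),\ (56,16)\qquad(i\ge1).
\end{equation*}
The last pair has $j=2$ and the others have $j=1$. The pair $(6,1)$ is absent, although $x^4-6x^2+1=(x^2-2x-1)(x^2+2x-1)$. So the condition of \cite{JWX} is not sufficient.
\end{example}

Theorem \ref{T:1} comes from a general classification. For a word $\bi=i_1\cdots i_k$, possibly empty, let $S_\bi=S_{i_1}\cdots S_{i_k}$ and let $r_\bi$ be its ratio. Put $r_*=\min_ir_i$. The weak separation condition (\textbf{WSC}) \cite{LN,Z} says that the identity is an isolated point of $\{S_\bi^{-1}S_\bj\}_{\bi,\bj}$. We call $S_\bi^{-1}S_\bj$ a \emph{transition} if $r_*<r_\bj/r_\bi<r_*^{-1}$. The set of \textbf{overlap types} is
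\begin{equation*}
\cN(E)=\{\text{transitions }S_\bi^{-1}S_\bj:\ S_{\bi\bi'}=S_{\bj\bj'}\text{ for some words }\bi',\bj'\}.
\end{equation*}
Let $\cC$ be the class of totally disconnected self-similar sets with commensurable ratios that satisfy the \textbf{WSC} and have finite $\cN(E)$. Rotations are allowed.

The last two requirements hold under the \textbf{OSC}, where $S_{\bi\bi'}=S_{\bj\bj'}$ forces $\bi\bi'=\bj\bj'$. They also hold under the finite type condition of Ngai and Wang \cite{NW} (see \cite{N} for the \textbf{WSC}).

Our invariant is the \textbf{measure group}
\begin{equation*}
M(E)=\bigcap\nolimits_U\big\langle\Hs(A):A\subset U,\ A\text{ is open and closed in }E\big\rangle.
\end{equation*}
Here $s=\dim_HE$, the set $U$ runs over the nonempty open subsets of $E$, and $\langle\cdot\rangle$ is the additive subgroup of $\R$ generated by a set. It takes the place of the ideal in \cite{XX1}.

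\begin{theorem}\label{T:2}
Let $E\in\cC$ and let $F$ be any self-similar set. Then $E\simeq F$ if and only if $F\in\cC$ and
\begin{equation}\label{inv}
\dim_HE=\dim_HF,\quad\frac{\log r_F}{\log r_E}\in\Q,\quad M(E)=cM(F)\text{ for some }c>0.
\end{equation}
\end{theorem}

When one of the sets is dust-like, no separation hypothesis on the other is needed.

\begin{corollary}\label{C:1}
Let $E$ be any self-similar set with commensurable ratios, and let $F$ be any dust-like self-similar set, of dimension $s$. Then $E\simeq F$ if and only if $E\in\cC$, $\dim_HE=s$, the ratios of $F$ are rational powers of $r_E$, and $M(E)=c\,\Z[r_F^s]$ for some $c>0$.
\end{corollary}

\begin{corollary}\label{C:2}
For $i=1,2$, let $E_i\in\cA(\lambda_i,n_i,m_i)$ with $E_i\neq[0,1]$, and let $\beta_i$ be the larger root of $x^2-n_ix+m_i$. Then $E_1\simeq E_2$ if and only if
\begin{equation*}
\frac{\log\lambda_1}{\log\lambda_2}=\frac{\log\beta_1}{\log\beta_2}\in\Q\quad\text{and}\quad\Z[1/\beta_1]=\Z[1/\beta_2].
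\end{equation*}
In particular, any two sets in the same class $\cA(\lambda,n,m)$ are equivalent.
\end{corollary}

We do not know whether the finiteness of $\cN(E)$ follows from the other requirements in the definition of $\cC$. On the line it does, except possibly when $r_E$ is algebraic with a conjugate of modulus one (Proposition \ref{P:auto}).

The paper is arranged as follows. Section 2 decomposes a self-similar set into blocks and relates their measures to the overlap types. Section 3 proves the necessity in Theorem \ref{T:2}, and Section 4 the sufficiency. Theorem \ref{T:1} and the corollaries are proved in Section 5. The plan of working with blocks, matching the interior ones by measure and then treating the rest of the set, is due to Xi and Xiong \cite{XX1}. Their results assume the \textbf{OSC} and are not used here.

\section{Blocks and Overlap Types}

We write $|A|$ for the diameter of $A$, normalize $|E|=1$, and put $s=\dim_HE$. For $A\subset E$ and $0<\rho\le1$, let
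\begin{equation*}
\Gamma_\rho(A)=\{S_\bi:\ r_*\rho<r_\bi\le\rho,\ S_\bi(E)\cap A\ne\emptyset\}.
\end{equation*}
This is a set of maps, not of words. The sets $g(E)$ with $g\in\Gamma_\rho(A)$ cover $A$.

We use two standard consequences of the \textbf{WSC}. First, $E$ is Ahlfors regular: $\Hs(E\cap B(x,\rho))$ is comparable to $\rho^s$ for $x\in E$ and $\rho\le1$ (see \cite{Z} and \cite[Theorem 2.1]{FHOR}). Second, for every $K$,
\begin{equation}\label{mult}
\sup\{\#\Gamma_\rho(A):\ 0<\rho\le1,\ |A|\le K\rho\}<\infty.
\end{equation}
Indeed, let $T$ be a homothety of ratio $1/\rho$ sending a point of $A$ to $0$. The maps $Tg$, $g\in\Gamma_\rho(A)$, lie in a fixed compact set of similitudes, while $(Tg)^{-1}(Tg')=g^{-1}g'$ stays away from the identity for $g\ne g'$.

A \emph{$\rho$-chain} is a finite sequence of points whose consecutive distances are at most $\rho$. The \emph{$\rho$-blocks} of $E$ are the classes of points joined by $\rho$-chains in $E$. They are open and closed in $E$, and distinct $\rho$-blocks are more than $\rho$ apart. A block is always considered together with its scale $\rho\le1$. The set $E$ is \emph{uniformly disconnected} if there is $C$ such that all $\rho$-blocks have diameter at most $C\rho$. This property is invariant under bi-Lipschitz maps.

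The ``if'' part of the next lemma is essentially in \cite{XX1,L}. The other part uses maps close to the identity in the manner of \cite{BG,FHOR}.

\begin{lemma}\label{l:ud}
A self-similar set is uniformly disconnected if and only if it is totally disconnected and satisfies the \textbf{WSC}.
\end{lemma}

\begin{proof}
Assume the \textbf{WSC}, and suppose there are $\rho_\nu$-chains $A_\nu\subset E$ with $|A_\nu|/\rho_\nu\to\infty$. Cover $A_\nu$ using $\Gamma_{|A_\nu|}(A_\nu)$, rescale it to diameter one as above, and pass to a convergent subsequence. By (\ref{mult}), we obtain a connected set of diameter one inside a finite union of similar copies of $E$. A finite union of totally disconnected compact sets is totally disconnected, so $E$ is not totally disconnected.

Conversely, a uniformly disconnected set is clearly totally disconnected. Suppose that the \textbf{WSC} fails, and take $h_\nu=S_{\bi_\nu}^{-1}S_{\bj_\nu}\to\mathrm{id}$ with $h_\nu\ne\mathrm{id}$. Let $X_q\subset(\R^d)^q$ be the closure of the set of $q$-tuples that some similitude maps into $E$.

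\begin{claim}
For each $(x_1,\dots,x_q)\in X_q$ there is $y\in\R^d$ with $r_*\le|y|\le1$ and $(x_1,\dots,x_q,x_1+y,\dots,x_q+y)\in X_{2q}$.
\end{claim}

Since $y$ ranges over a compact set, we may assume that a similitude $T$ maps all $x_i$ into $E$. As $E$ spans $\R^d$ affinely, there are $z_\nu\in E$ with $\delta_\nu=|h_\nu(z_\nu)-z_\nu|>0$, and $\delta_\nu\to0$. For large $\nu$, choose $\bk_\nu$ such that $z_\nu\in S_{\bk_\nu}(E)$ and $T_\nu=S_{\bk_\nu}T$ has ratio in $[\delta_\nu,\delta_\nu/r_*]$. Then $|T_\nu x_i-z_\nu|=O(\delta_\nu)$. The linear part of $h_\nu$ tends to the identity, so
\begin{equation*}
h_\nu(T_\nu x_i)-T_\nu x_i=h_\nu(z_\nu)-z_\nu+o(\delta_\nu).
\end{equation*}
Hence $T_\nu^{-1}h_\nu T_\nu x_i=x_i+y_\nu+o(1)$, where $y_\nu$ is independent of $i$ and $r_*\le|y_\nu|\le1$. The similitude $S_{\bi_\nu}T_\nu$ maps these points, as well as the $x_i$, into $E$. Any limit point of $(y_\nu)$ satisfies the claim.

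Applying the claim $k$ times, we see that a set $\{0,y_1\}+\dots+\{0,y_k\}$ with $r_*\le|y_i|\le1$ is a limit of sets similar to subsets of $E$. Any two of its points are joined within it by a $1$-chain. Its diameter is $\max|\sum\pm y_i|\ge r_*\sqrt k$, as one sees by averaging the squares over all signs. Since $k$ is arbitrary, $E$ is not uniformly disconnected.
\end{proof}

Until Proposition \ref{P:auto}, we assume that $E$ is uniformly disconnected. For a $\rho$-block $B$, write $\Gamma(B)=\Gamma_\rho(B)$. A subset of $E$ of diameter at most $\rho$ that meets $B$ lies in $B$. Together with (\ref{mult}), this gives a constant $C$ such that
\begin{equation}\label{size}
B=\bigcup_{g\in\Gamma(B)}g(E),\quad\#\Gamma(B)\le C,\quad|B|\le C\rho,\quad C^{-1}\le\frac{\Hs(B)}{\rho^s}\le C.
\end{equation}
We call $\Hs(B)/\rho^s$ the \emph{weight} of $B$. We say that $B$ is \emph{stable} if $S_\bi(B)$ is an $r_\bi\rho$-block for every word $\bi$. In that case each $S_\bi(B)$ is stable and has the same weight as $B$. Every block of smaller scale inside a stable block $B$ is also stable, because chains of the relevant scales cannot leave $B$ or $S_\bi(B)$.

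If the ratios are commensurable, we put $r=r_E$ and $\beta=r^{-s}$, and we say that the $r^k$-blocks have \emph{level} $k$. Let $V=V_E$ be the set of weights of the stable blocks of levels $k=0,1,2,\dots$. The main result of this section is the following.

\begin{proposition}\label{P:weights}
Let $E$ be uniformly disconnected with commensurable ratios. Then $\overline V$ is a nonempty countable compact subset of $(0,\infty)$. Moreover, $V$ is finite if and only if $\cN(E)$ is finite.
\end{proposition}

The next two lemmas do not require commensurability. The first uses the maximality argument of Schief \cite{S}; see also \cite{FL}.

\begin{lemma}\label{l:stable}
There is a stable block $B_0$, of some scale $\rho_0$, such that $\Gamma(S_\bi(B_0))=S_\bi\Gamma(B_0)$ for all $\bi$. The union of the sets $S_\bk(B_0)$ with $r_\bk\le r_*$ has full $\Hs$-measure in $E$.
\end{lemma}

\begin{proof}
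Choose $B_0$ with $\#\Gamma(B_0)$ maximal among the blocks of all scales. The set $S_\bi(B_0)$ lies in an $r_\bi\rho_0$-block $B$, and $g\mapsto S_\bi g$ is an injection of $\Gamma(B_0)$ into $\Gamma(B)$. By maximality it is onto, so $B=S_\bi(B_0)$ by (\ref{size}).

Every closed ball of radius $\rho\le r_*$ centred in $E$ contains a set $S_\bk(B_0)$ with $r_*\rho<r_\bk\le\rho$. By Ahlfors regularity, the complement of the union has no density point, so it is a null set.
\end{proof}

\begin{lemma}\label{l:overlap}
A transition $h$ belongs to $\cN(E)$ if and only if $\Hs(E\cap h(E))>0$. If $h_1,h_2,\dots$ are distinct transitions, then $\Hs(E\cap h_\nu(E))\to0$.
\end{lemma}

\begin{proof}
If $h\in\cN(E)$, then $E\cap h(E)$ contains a copy $S_{\bi'}(E)$ and has positive measure.

Fix $\bk$ with $r_\bk\le r_*$, and let $h=S_\bi^{-1}S_\bj$ be a transition such that $h(E)$ meets $S_\bk(B_0)$. Then $S_\bj(E)$ meets the block $S_{\bi\bk}(B_0)$, whose scale is smaller than $r_\bj$. So some $S_{\bj\bj'}$ belongs to $\Gamma(S_{\bi\bk}(B_0))$. By Lemma \ref{l:stable}, $S_{\bj\bj'}=S_{\bi\bk}g$ with $g\in\Gamma(B_0)$. Therefore $h\in\cN(E)$, and
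\begin{equation*}
h=S_\bk gS_{\bj'}^{-1}\quad\text{with }r_{\bj'}>r_*^2r_\bk\rho_0.
\end{equation*}
For fixed $\bk$ this leaves finitely many possibilities for $h$. The sets $S_\bk(B_0)$ cover almost all of $E$, so both assertions follow, the second by dominated convergence.
\end{proof}

\begin{proof}[Proof of Proposition \ref{P:weights}]
By Lemma \ref{l:stable} and (\ref{size}), we have $\emptyset\ne V\subset[C^{-1},C]$. Let $(B_\nu)$ be any sequence of stable blocks, with levels $k_\nu$ and weights $v_\nu$. After passing to a subsequence, we may assume that
\begin{itemize}
\item $\Gamma(B_\nu)=\{g_{\nu,1},\dots,g_{\nu,q}\}$ with $q$ fixed;
\item $g_{\nu,i}$ has ratio $r^{k_\nu+l_i}$ with $l_i$ fixed;
\item each sequence of transitions $(g_{\nu,i}^{-1}g_{\nu,j})_\nu$ is either constant or injective.
\end{itemize}
Write $i\sim j$ in the constant case. This is an equivalence relation. Summing over its classes $Y$, we get a number
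\begin{equation*}
\sigma=\sum\nolimits_Y\beta^{k_\nu}\Hs\Big(\bigcup\nolimits_{i\in Y}g_{\nu,i}(E)\Big)
\end{equation*}
that does not depend on $\nu$. By Lemma \ref{l:overlap},
\begin{equation}\label{defect}
0\le\sigma-v_\nu\le\sum\nolimits_{i\not\sim j}\Hs\big(E\cap g_{\nu,i}^{-1}g_{\nu,j}(E)\big)\longrightarrow0.
\end{equation}
The number $\sigma$ is determined by an integer and finitely many finite sets of words, so it has only countably many possible values. Hence $\overline V$ is countable.

If $\cN(E)$ is finite, the sum in (\ref{defect}) vanishes for large $\nu$. Then every sequence in $V$ has a constant subsequence, so $V$ is finite.

Suppose instead that $\cN(E)$ contains infinitely many distinct maps $S_{\bi_\nu}^{-1}S_{\bj_\nu}$. Prefix both $\bi_\nu$ and $\bj_\nu$ by a word $\bk$ with $S_\bk\in\Gamma(B_0)$, which does not change these maps. Then put $r^{k_\nu}=\max(r_{\bi_\nu},r_{\bj_\nu})$. The sets $S_{\bi_\nu}(E)$ and $S_{\bj_\nu}(E)$ intersect, so they lie in one stable block $B_\nu\subset B_0$ of level $k_\nu$. Apply the argument above with $g_{\nu,1}=S_{\bi_\nu}$ and $g_{\nu,2}=S_{\bj_\nu}$. We have $1\not\sim2$, and these two copies overlap in positive measure. Thus $v_\nu<\sigma$ and $v_\nu\to\sigma$, so $V$ is infinite.
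\end{proof}

\begin{lemma}\label{l:group}
Let $E\in\cC$ and $\Lambda=\langle V\rangle$.
\begin{enumerate}
\item[(a)] There is $J\ge1$ such that, for all $j\ge J$ and $v\in V$, every block of level $k$ contains a stable block of level $k+j$ and weight $v$.
\item[(b)] We have $\beta\Lambda\subset\Lambda$ and $M(E)=\bigcup_{j\ge0}\beta^{-j}\Lambda$. In particular, $\beta M(E)=M(E)$, and $M(E)$ is generated by the measures of the stable blocks of all levels.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) Fix a stable block $B_v$ for each of the finitely many $v\in V$. A block of level $k$ contains some $S_\bi(E)$ with $r_*r^k<r_\bi\le r^k$, and hence all the stable blocks $S_{\bi\bj}(B_v)$. Now (a) follows because every large power of $r$ equals $r_\bj$ for some $\bj$.

(b) Splitting a stable block into blocks of the next level shows that $\beta V\subset\Lambda$. An open and closed subset of a stable block is a finite union of stable blocks of one level. Hence $M(E)\subset\bigcup_j\beta^{-j}\Lambda$. Conversely, every nonempty open subset of $E$ contains a block. By (a), it contains stable blocks of measure $\beta^{-j}v$ for all $v\in V$ and all large $j$.
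\end{proof}

We end the section by showing that $\cN(E)$ is often finite for arithmetic reasons alone. This is not needed later. The argument is familiar from the study of automata in algebraic bases; compare \cite{Me}.

\begin{proposition}\label{P:auto}
Let $E$ be generated by maps $S_i(x)=\pm r^{k_i}x+c_i$ of $\R^d$, where the $k_i$ are positive integers. If $r$ is transcendental, or is algebraic with no conjugate of modulus one, then $\cN(E)$ is finite.
\end{proposition}

\begin{proof}
Let $h=S_\bi^{-1}S_\bj=S_{\bi'}S_{\bj'}^{-1}\in\cN(E)$. There are finitely many possibilities for its linear part. Put $K=\max k_i$ and $D=\{0\}\cup\{\pm c_i\}_i$. The two expressions for $h$ give finite expansions
\begin{equation*}
h(0)=\sum\nolimits_{j\le K}r^jd_j=\sum\nolimits_{j\ge-K}r^jd_j',\qquad d_j,d_j'\in D+D.
\end{equation*}
Choose a basis of the $\Q(r)$-span of $D$ in which $D$ has coordinates in $\Z[r]$, and let $x$ be a coordinate of $h(0)$.

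If $r$ is transcendental, then $x$ is an integer Laurent polynomial in $r$ with bounded exponents and bounded coefficients. If $r$ is algebraic, consider a place $w$ of $\Q(r)$. The first expansion if $|r|_w>1$, and the second otherwise, gives $|x|_w\le C_w$ with $C_w$ independent of $h$. Here we use that $|r|_w\ne1$ at the archimedean places. We can take $C_w=1$ for all but finitely many $w$. So $x$ lies in a fixed fractional ideal and has bounded conjugates. In both cases $x$ has finitely many possible values.
\end{proof}

\section{Invariance of Ratios and Measure Groups}

The following proposition contains the necessity in Theorem \ref{T:2}. Its proof is a variant of the measure linearity argument of \cite{CP,FM}. We use a Lebesgue point, so that no finiteness has to be known in advance.

\begin{proposition}\label{P:nec}
Let $E\simeq F$ be self-similar sets, where $E$ is uniformly disconnected and has commensurable ratios. Then every ratio of $F$ is a rational power of $r_E$. If $E\in\cC$, then $F\in\cC$ and (\ref{inv}) holds.
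\end{proposition}

\begin{proof}
The set $F$ is uniformly disconnected and has the same dimension $s$ as $E$. Normalize $|F|=1$, and let $F$ be generated by maps $T_i$ with ratios $\varrho_i$. Let $f:F\to E$ be a bijection with bi-Lipschitz constant $K$. There is a Borel function $\varphi:F\to[K^{-s},K^s]$ such that
\begin{equation*}
\Hs(f(A))=\int_A\varphi\,d\Hs\quad\text{for all Borel sets }A\subset F.
\end{equation*}
The corresponding function for $f^{-1}$ is $\psi=1/(\varphi\circ f^{-1})$. For almost every $y\in F$, the points $y$ and $f(y)$ are Lebesgue points of $\varphi$ and $\psi$ respectively, and both lie in stable blocks (Lemma \ref{l:stable}). Fix such a $y$ and put $c=\varphi(y)$.

Choose compositions $g_\nu$ of the $T_i$, with ratios $\delta_\nu\to0$, such that $y\in g_\nu(F)$. Choose integers $j_\nu$ with $\beta^{j_\nu}\delta_\nu^s\in[1,\beta)$, where $\beta=r_E^{-s}$. We may assume that $\beta^{j_\nu}\delta_\nu^s\to\tau$.

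Let $A$ be a stable $\rho$-block of $F$. Since $y$ is a Lebesgue point and $F$ is Ahlfors regular,
\begin{equation}\label{limit}
\beta^{j_\nu}\Hs(fg_\nu(A))\longrightarrow c\tau\Hs(A).
\end{equation}
As $g_\nu(A)$ is a $\delta_\nu\rho$-block, the set $fg_\nu(A)$ is more than $\delta_\nu\rho/K$ away from the rest of $E$. It is therefore a union of blocks of level $k$, where $k$ is the least integer with $r_E^k\le\delta_\nu\rho/K$. Comparing measures by (\ref{size}), we see that their number is at most a constant $N$ independent of $A$ and $\nu$. For large $\nu$ they lie inside the stable block containing $f(y)$, so they are stable.

By Proposition \ref{P:weights}, the set
\begin{equation*}
\Omega=\{\beta^j(v_1+\dots+v_q):\ j\in\Z,\ 1\le q\le N,\ v_i\in\overline{V_E}\}
\end{equation*}
is countable and closed in $(0,\infty)$. Thus (\ref{limit}) gives
\begin{equation}\label{omega}
c\tau\Hs(A)\in\Omega\quad\text{for every stable block }A\text{ of }F.
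\end{equation}
Apply this to the blocks $T_i^l(A)$. Then $\Omega$ contains $c\tau\Hs(A)\varrho_i^{sl}\beta^j$ for all $l\ge0$ and $j\in\Z$. If $\log\varrho_i/\log r_E$ were irrational, these numbers would be dense in $(0,\infty)$, which is impossible. This proves the first assertion.

Now let $E\in\cC$. Then $V_E$ is finite, so $\Omega\subset M(E)$ and $\Omega$ has no accumulation point in $(0,\infty)$. The multiplicative group $G$ generated by $r_E^s$ and $r_F^s$ is cyclic. In particular $\tau\in G$, and $G\Omega$ is a finite union of multiples of $\Omega$. By (\ref{omega}), $V_F\subset c^{-1}G\Omega$. Since $V_F$ is relatively compact in $(0,\infty)$, it is finite. Hence $F\in\cC$ by Lemma \ref{l:ud} and Proposition \ref{P:weights}.

By Lemma \ref{l:group} and (\ref{omega}), $c\tau M(F)\subset M(E)$. Since $\tau\in G$, $r_E^sM(E)=M(E)$ and $r_F^sM(F)=M(F)$, we get $cM(F)\subset M(E)$. The same argument for $f^{-1}$ at $f(y)$ gives $c^{-1}M(E)\subset M(F)$.
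\end{proof}

\section{Construction of Bi-Lipschitz Maps}

Together with Proposition \ref{P:nec}, the next result proves Theorem \ref{T:2}.

\begin{proposition}\label{P:suf}
If $E,F\in\cC$ satisfy (\ref{inv}), then $E\simeq F$.
\end{proposition}

Normalize $|E|=|F|=1$. In this section, $r$ is a common positive integer power of $r_E$ and $r_F$, we put $\beta=r^{-s}$, and level $k$ means scale $r^k$ in both sets. We compute weights with the measure $\mu$ that equals $\Hs$ on $E$ and $c\Hs$ on $F$. By Lemma \ref{l:group}(a), no weight is lost in passing to $r$. So Lemma \ref{l:group} holds for both sets, with a common $J$ and the common group $M=M(E)$.

\subsection{Splitting unions of blocks}

Let $X$ be $E$ or $F$, with set of weights $V$ and $\Lambda=\langle V\rangle$. The group $\Lambda$ is free of finite rank. Its subgroup $\beta\Lambda$ has the same rank, so $M\subset\Q\Lambda$. Hence $H=M\otimes_\Z\R$ is a finite-dimensional real vector space in which $\Lambda$ is a lattice. Write $[x]=x\otimes1\in H$ for $x\in M$, and fix a norm on $H$.

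The surjection $\Z^V\to\Lambda$ has an additive right inverse. Thus there are homomorphisms $\sigma_v:\Lambda\to\Z$ with
\begin{equation}\label{section}
x=\sum\nolimits_{v\in V}\sigma_v(x)v\quad\text{and}\quad\sigma_v(x)=O(\|[x]\|)\qquad(x\in\Lambda).
\end{equation}

\begin{lemma}\label{l:perron}
There is a vector $e=\sum_{v\in V}\xi_v[v]$, with all $\xi_v>0$, such that
\begin{equation*}
\lim_{L\to\infty}\beta^{-L}[\beta^Lx]=xe\quad\text{for every }x\in M.
\end{equation*}
\end{lemma}

\begin{proof}
For each $v\in V$, choose one stable block of weight $v$. Let $q_{vw}$ be the number of its sub-blocks of weight $w$ that are $J$ levels deeper. The integer matrix $Q=(q_{vw})$ has positive entries, and $\sum_wq_{vw}w=\beta^Jv$. By Perron's theorem, $\beta^{-Jl}(Q^l)_{vw}\to v\xi_w$ as $l\to\infty$, for some $\xi_w>0$. Since $[\beta^{Jl}v]=\sum_w(Q^l)_{vw}[w]$, the assertion holds for $x\in\Lambda$ along the multiples of $J$. For $x\in M$, apply this to $\beta^ix\in\Lambda$ for $J$ consecutive large values of $i$.
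\end{proof}

\begin{lemma}\label{l:split}
The following holds for every sufficiently large $L$. Let $A\subset X$ be a nonempty union of stable blocks of level $k$, and suppose that
\begin{equation*}
\mu(A)=\beta^{-k-L}(w_1+\dots+w_q)\quad\text{with }w_i\in V_E\cup V_F.
\end{equation*}
Then $A$ has a partition into sets $A_1,\dots,A_q$, each a union of blocks of level $k+2L$, with $\mu(A_i)=\beta^{-k-L}w_i$.
\end{lemma}

\begin{proof}
All estimates below are uniform in $A$, $k$, $q$ and the $w_i$. The number $x=\beta^k\mu(A)$ is a sum of elements of $V$. Let $N_v$ be the number of blocks of level $k+2L$ and weight $v$ in $A$. Then
\begin{equation*}
\sum\nolimits_vN_vv=\beta^{2L}x,\qquad N_v\ge\beta^{2L-J}x/\max V,
\end{equation*}
where the inequality is Lemma \ref{l:group}(a) applied to the blocks of level $k+2L-J$.

Put $\theta_i=\beta^{-L}w_i/x$, so that $\sum_i\theta_i=1$. Choose integers $N_{iv}$ with $|N_{iv}-\theta_iN_v|\le1$ and $\sum_iN_{iv}=N_v$. Then
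\begin{equation}\label{many}
N_{iv}\ge\kappa\beta^L-1
\end{equation}
for a constant $\kappa>0$. The errors
\begin{equation*}
\varepsilon_i=\beta^Lw_i-\sum\nolimits_vN_{iv}v
\end{equation*}
have sum zero. They lie in $\Lambda$ for large $L$, since $V_E\cup V_F$ is a finite subset of $M$. Apply Lemma \ref{l:perron} to $w_i$ and to each summand of $x$. This gives
\begin{align*}
[\varepsilon_i]&=[\beta^Lw_i]-\theta_i[\beta^{2L}x]+O(1)\\
&=\beta^Lw_i(e+o(1))-\theta_i\beta^{2L}x(e+o(1))+O(1)=o(\beta^L).
\end{align*}
By (\ref{section}) and (\ref{many}), the integers $N'_{iv}=N_{iv}+\sigma_v(\varepsilon_i)$ are positive for large $L$. They satisfy
\begin{equation*}
\sum\nolimits_iN'_{iv}=N_v,\qquad\sum\nolimits_vN'_{iv}v=\beta^Lw_i.
\end{equation*}
So we can distribute the blocks by giving $N'_{iv}$ blocks of weight $v$ to $A_i$.
\end{proof}

\subsection{Equivalence of stable sets}

A \emph{stable set of level $k$} is a nonempty union $A$ of stable blocks of level $k$, either in $E$ or in $F$. Its \emph{total weight} is $\beta^k\mu(A)$.

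\begin{lemma}\label{l:equal}
Let $A,A'$ be stable sets of levels $k,k'$ with the same total weight. Suppose that $|A|\le Kr^k$ and $|A'|\le Kr^{k'}$. Then $r^{-k}A\simeq r^{-k'}A'$, with a constant depending only on $K$ and on the pair $E,F$.
\end{lemma}

\begin{proof}
Fix $L$ for which Lemma \ref{l:split} holds in both $E$ and $F$. We construct successively finer partitions $\mathcal Q_j$ of $A$ and $\mathcal Q'_j$ of $A'$, with bijections $\mathcal Q_j\to\mathcal Q'_j$ that respect inclusion. Matched sets $B,B'$ will satisfy $\beta^k\mu(B)=\beta^{k'}\mu(B')$. We start from $\mathcal Q_0=\{A\}$ and $\mathcal Q'_0=\{A'\}$, and for $j\ge1$ we require:
\begin{itemize}
\item if $j$ is odd, $\mathcal Q'_j$ consists of blocks of level $k'+jL$, and $\mathcal Q_j$ of unions of blocks of level $k+(j+1)L$;
\item if $j$ is even, $\mathcal Q_j$ consists of blocks of level $k+jL$, and $\mathcal Q'_j$ of unions of blocks of level $k'+(j+1)L$.
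\end{itemize}

Let $j\ge0$ be even, and let $B\in\mathcal Q_j$ be matched with $B'$. Then $B$ is a stable set of level $k+jL$. Split $B'$ into its blocks of level $k'+(j+1)L$, and let $w_1,\dots,w_q$ be their weights. Lemma \ref{l:split} provides the matching partition of $B$. For odd $j$, exchange the roles of the two sets. This completes the construction.

For $j\ge2$, each member of $\mathcal Q_j$ lies in a block of level $k+(j-1)L$, and likewise for $\mathcal Q_j'$ with $k'$. So the matchings define a bijection $f:A\to A'$. If $x,y$ are first separated by $\mathcal Q_j$, then both $r^{-k}|x-y|$ and $r^{-k'}|f(x)-f(y)|$ lie between $r^{(j+1)L}$ and $\max(C,K)\,r^{(j-2)L}$.
\end{proof}

\begin{lemma}\label{l:all}
Any two stable sets are Lipschitz equivalent.
\end{lemma}

\begin{proof}
First let $A,A'$ lie in the same set, say $E$. Replacing them by copies $S_\bi(A)$ and $S_\bj(A')$, we may assume that they are disjoint. By symmetry it is enough to show that $A\cup A'\simeq A$.

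Choose $g=S_\bk$ with $g(E)\subset A$, and put $\rho=r_\bk$ and $A_i=g^i(A')$ for $i\ge0$. These sets are disjoint, since $A_i\subset g^i(E)\setminus g^{i+1}(E)$. By stability, there is $\delta>0$ such that $A_i$ is at least $\delta\rho^i$ away from $E\setminus A_i$ for all $i$. Define a bijection $\phi:A\cup A'\to A$ by taking $\phi=g$ on $\bigcup_iA_i$ and the identity elsewhere.

If $x\in A_i$ and $y\notin A_i$, then $\phi(x)\in A_{i+1}$ and $\phi(y)\notin A_{i+1}$. Hence
\begin{equation*}
|\phi(x)-x|\le\rho^i\le(\delta\rho)^{-1}\min\{|x-y|,|\phi(x)-\phi(y)|\}.
\end{equation*}
The right side also bounds $|\phi(y)-y|$, because $y$ is either fixed or lies in another $A_j$. So $|x-y|$ and $|\phi(x)-\phi(y)|$ are comparable. On all other pairs $\phi$ multiplies the distance by $\rho$ or by $1$. Thus $\phi$ is bi-Lipschitz.

It remains to find one stable set in $E$ equivalent to one in $F$. Take a stable block $B'\subset F$, of level $k'$ and weight $w$. By Lemma \ref{l:perron} for $X=E$, the number
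\begin{equation*}
\beta^Lw-\sum\nolimits_{v\in V_E}\lfloor\beta^Lw\xi_v\rfloor v
\end{equation*}
has norm $o(\beta^L)$ in $H$, and it lies in $\langle V_E\rangle$ for large $L$. By (\ref{section}), $\beta^Lw$ is a sum of elements of $V_E$ for some $L$. By Lemma \ref{l:group}(a), the number of stable blocks of each weight tends to infinity with the level. So $E$ contains a stable set of total weight $\beta^Lw$. This is also the total weight of $B'$ as a stable set of level $k'+L$, and Lemma \ref{l:equal} applies.
\end{proof}

\subsection{Proof of Proposition \ref{P:suf}}

By Lemma \ref{l:group}(a) and (\ref{size}), there is $\kappa\in(0,1)$ such that every block contains a stable block, $J$ levels deeper, with at least the fraction $\kappa$ of its measure. Sub-blocks of stable blocks are stable. So within a block $B$ of level $k$, the unstable blocks of level $k+iJ$ have total measure at most $(1-\kappa)^i\mu(B)$. Their number is therefore $O((1-\kappa)^i\beta^{iJ})$, whereas the number of all sub-blocks of that level is comparable to $\beta^{iJ}$.

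Consequently there are integers $l,D\ge1$ such that, in both $E$ and $F$, every block of level $k$ has more than $D$ sub-blocks of level $k+l$, and at most $D$ of them are unstable.

For each finite word $\omega$ over $\{1,\dots,D\}$, of length $|\omega|$, we define a block $B_\omega\subset E$ of level $|\omega|l$. Start with $B_\emptyset=E$. Given $B_\omega$, choose distinct sub-blocks $B_{\omega1},\dots,B_{\omega D}$ of level $(|\omega|+1)l$ that include all the unstable ones. Then
\begin{equation*}
R_\omega=B_\omega\setminus(B_{\omega1}\cup\dots\cup B_{\omega D})
\end{equation*}
is a stable set of level $(|\omega|+1)l$ and diameter at most $Cr^{|\omega|l}$. Define $B'_\omega$ and $R'_\omega$ in $F$ in the same way.

Each $R_\omega$ and $R'_\omega$ consists of boundedly many blocks, so only finitely many total weights occur. Choose one representative for each of them. By Lemma \ref{l:equal}, each of our sets is, after rescaling, equivalent to its representative with a uniform constant. By Lemma \ref{l:all}, the finitely many representatives are equivalent to each other. Since $R_\omega$ and $R'_\omega$ have the same level, we obtain bijections $f_\omega:R_\omega\to R'_\omega$ with a bi-Lipschitz constant independent of $\omega$.

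Define $f=f_\omega$ on $R_\omega$. Each remaining point of $E$ is the intersection of the blocks $B_\omega$ along a unique infinite word, and we send it to the corresponding point of $F$. Then $f:E\to F$ is a bijection with $f(B_\omega)=B'_\omega$.

For $x\ne y$, let $\omega$ be the longest word with $x,y\in B_\omega$. If $x,y\in R_\omega$, we use the bound for $f_\omega$. Otherwise $x$ and $y$ lie in different members of $\{R_\omega,B_{\omega1},\dots,B_{\omega D}\}$. Then $|x-y|$ and $|f(x)-f(y)|$ both lie between $r^{(|\omega|+1)l}$ and $Cr^{|\omega|l}$. Hence $f$ is bi-Lipschitz. \qed

\section{Proof of Theorem \ref{T:1}}

\subsection{Measure groups}

From now on $\beta$ and $\beta'$ are the roots of $P$. Since $P(0)>0>P(1)$, we have $0<\beta'<1<\beta$. In particular $P$ is irreducible, and $\beta=n-\beta'>2$. Note also that $\beta=n-m/\beta$ is a unit of $\Z[1/\beta]$. The dimension formula in the next proposition is known (see \cite{JWX}); it comes out of the same computation.

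\begin{proposition}\label{P:A}
Let $E\in\cA(\lambda,n,m)$ with $E\ne[0,1]$, and let $s=\dim_HE$. Then $\lambda\beta<1$, $\lambda^{-s}=\beta$, $E\in\cC$, and
\begin{equation*}
M(E)=\Hs(E)\,\Z[1/\beta].
\end{equation*}
\end{proposition}

\begin{proof}
Exactly $m$ of the differences $c_{i+1}-c_i$ equal $\lambda(1-\lambda)$, and the others are at least $\lambda$. Since $E\ne I$, there is an index $l$ with $c_{l+1}-c_l>\lambda$. Summing the differences gives $n\lambda-m\lambda^2<1$, that is, $P(1/\lambda)>0$. Hence $1/\lambda>\beta>2$.

It follows that $\Theta=\{0,1-\lambda\}\cup[1,\infty)$ is closed under addition, and so $|c_j-c_i|/\lambda\in\Theta$ for all $i,j$. For words $\bi,\bj$ of equal length, $f_\bi^{-1}f_\bj$ is the translation by some number $t$. We show by induction that $|t|\in\Theta$. By symmetry let $t\ge0$. Appending letters $i,j$ replaces $t$ by $t'=(t+c_j-c_i)/\lambda$. If $t=0$ then $|t'|\in\Theta$, and if $t\ge1$ then $t'\ge1$. If $t=1-\lambda$, then
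\begin{equation*}
t'=(c_n-c_i)/\lambda+(c_j-c_1)/\lambda\in\Theta.
\end{equation*}
Thus the \textbf{WSC} holds, and $\cN(E)$ contains only translations by $0$ and $\pm(1-\lambda)$.

Next we show that
\begin{equation}\label{cyl}
E\cap f_\bi(I)=f_\bi(E).
\end{equation}
Let $x\in E\cap f_\bi(I)$, and take $\bj$ of the same length with $x\in f_\bj(E)$. Either $f_\bj=f_\bi$, or $|t|\ge1-\lambda$ and $x\in f_{\bi1}(I)\cup f_{\bi n}(I)$. In both cases $x\in f_{\bi i}(I)$ for some $i$. Iterating gives $x\in f_\bi(E)$.

Let $\mu=\Hs|_E/\Hs(E)$ and $p=\lambda^s$. The measure $\mu$ has no atoms, and by (\ref{cyl}) each interval $f_\bi(I)$ of generation $k$ has measure $p^k$. Two distinct intervals of generation $k$ meet in at most a point or in an interval of generation $k+1$. No three have a common point, since $2(1-\lambda)>1$. For $k=1$, inclusion and exclusion gives $1=np-mp^2$, so $p=1/\beta$. Therefore $s<1$, the set $E$ is totally disconnected, and $E\in\cC$.

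An open and closed subset of $E$ is the intersection of $E$ with a union of intervals of one generation. By inclusion and exclusion again, its $\mu$-measure lies in $\Z[p]$.

Conversely, take $z$ in the gap between $f_l(I)$ and $f_{l+1}(I)$. Let $\bi$ have length $k$. By (\ref{cyl}), the endpoints of $f_\bi([f_l(z),f_{l+1}(z)])$ are not in $E$. This interval therefore cuts out an open and closed subset of $f_\bi(E)$, of measure
\begin{equation*}
p^{k+1}\big(\mu([z,1])+\mu([0,z])\big)=p^{k+1}.
\end{equation*}
Every nonempty open subset of $E$ contains such sets for all large $k$. Their measures generate $\Z[p]$, since $p$ is a unit of this ring.
\end{proof}

\begin{proof}[Proof of Corollaries \ref{C:1} and \ref{C:2}]
Let $F$ be dust-like with commensurable ratios, so that $F\in\cC$. Its open and closed subsets are the finite disjoint unions of cylinders $T_\bi(F)$. Every nonempty open subset contains cylinders of ratio $r_F^k$ for all large $k$, and $r_F^s$ is a unit of $\Z[r_F^s]$ by (\ref{moran}). Hence
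\begin{equation}\label{dust}
M(F)=\Hs(F)\,\Z[r_F^s].
\end{equation}
The sufficiency in Corollary \ref{C:1} now follows from Theorem \ref{T:2}.

For the necessity, let $E\simeq F$ with $F$ dust-like. Then $E$ is uniformly disconnected, so the ratios of $F$ are rational powers of $r_E$ by Proposition \ref{P:nec}. Thus $F\in\cC$, and we apply (\ref{dust}) and Theorem \ref{T:2} with the two sets exchanged.

Corollary \ref{C:2} follows from Theorem \ref{T:2} and Proposition \ref{P:A}. For its last sentence, note that if $[0,1]$ belongs to $\cA(\lambda,n,m)$, then $\lambda\beta=1$ and the class has no other member.
\end{proof}

\subsection{Rings of quadratic integers}

\begin{proposition}\label{P:ring}
Let $a,b,j$ be positive integers, and suppose that the roots $\eta>0>\eta'$ of $x^2-ax-b$ are irrational. Then $\eta^{2^j}$ has trace $t_j$ and norm $b^{2^j}$. Moreover, $\Z[\eta^{-1}]=\Z[\eta^{-2^j}]$ if and only if every prime factor of $t_0\cdots t_{j-1}$ divides $b$.
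\end{proposition}

\begin{proof}
The number $\theta=\eta^{2^i}$ has norm $N=(-b)^{2^i}$, and by induction on (\ref{trace}) its trace is $t_i$. The rings $R_i=\Z[\eta^{-2^i}]$ decrease with $i$. So it suffices to show that $R_i=R_{i+1}$ if and only if every prime factor of $t_i$ divides $b$.

Since $\theta^2$ is an algebraic integer, it belongs to $R_{i+1}=\Z[\theta^{-2}]$, and
\begin{equation*}
R_{i+1}=\bigcup\nolimits_{l\ge0}\theta^{-2l}\Z[\theta^2].
\end{equation*}
Hence $R_i=R_{i+1}$ if and only if $\theta\in R_{i+1}$, that is, $\theta^{2l+1}\in\Z[\theta^2]$ for some $l$. From $\theta^2=t_i\theta-N$ we get
\begin{equation*}
\Z[\theta^2]=\Z+t_i\theta\Z,\qquad\theta^{2l+1}\equiv(-N)^l\theta\pmod{t_i\Z[\theta]}.
\end{equation*}
So the condition is that $t_i$ divides $N^l$ for some $l$.
\end{proof}

\subsection{Proof of the theorem}

The implication (a)$\Rightarrow$(b) is clear.

\medskip

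(b)$\Rightarrow$(c). Let $E\simeq F$, where $F$ satisfies the \textbf{OSC}, and put $R=\Z[1/\beta]$. By Proposition \ref{P:A} and Theorem \ref{T:2}, we have $F\in\cC$, the number $\gamma=r_F^{-s}$ is a rational power of $\beta$, and $M(F)$ is a positive multiple of $R$. Lemma \ref{l:group}(b) gives $\gamma R=R$, so $\gamma$ is a unit of $R$. The units $\beta$ and $\gamma$ generate a cyclic group. Let $\delta>1$ be its generator, and write $\beta=\delta^u$ and $\gamma=\delta^v$ with positive integers $u,v$.

Denote the conjugation of $\Q(\beta)$ by a prime. We have $|\gamma'|=(\beta')^{v/u}<1<\gamma$. Write the ratios of $F$ as $r_F^{k_i}$. By (\ref{moran}), both $\gamma$ and $\gamma'$ solve
\begin{equation*}
\sum\nolimits_ix^{-k_i}=1.
\end{equation*}
This equation has only one positive solution. Hence $\gamma'<0$, and so $\delta'<0$. As $(\delta')^u=\beta'>0$, the exponent $u$ is even.

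Write $u=2^ju_0$ with $j\ge1$ and $u_0$ odd, and put $\eta=\delta^{u_0}$. Then $\eta^{2^j}=\beta$, so $\eta$ is an algebraic integer, and $-1<\eta'<0<1<\eta$. Thus $a=\eta+\eta'$ and $b=-\eta\eta'$ are positive integers. Since $\eta$ is a unit of $R$, we have $\Z[\eta^{-1}]=R$. Proposition \ref{P:ring} now gives (c).

\medskip

(c)$\Rightarrow$(a). Put $k=2^j$, and let $\eta>0>\eta'$ be the roots of $x^2-ax-b$. By (\ref{trace}), the numbers $\eta^k>(\eta')^k$ have sum $n$ and product $m$. They therefore equal $\beta$ and $\beta'$. In particular $\eta$ is irrational and $x^2-ax-b$ divides $P(x^k)$. By Proposition \ref{P:ring}, $\Z[1/\eta]=\Z[1/\beta]$.

Let $\varrho=\lambda^{1/k}$. Since $\lambda\beta<1$, we have $\varrho<1/\eta$, and hence $a\varrho+b\varrho^2<1$. So there is a dust-like set $F\subset[0,1]$ generated by $a$ maps of ratio $\varrho$ and $b$ maps of ratio $\varrho^2$. It has $r_F=\varrho$. As $\varrho^s=1/\eta$, formula (\ref{moran}) gives $\dim_HF=s$, and (\ref{dust}) gives $M(F)=\Hs(F)\,\Z[1/\beta]$. By Proposition \ref{P:A} and Theorem \ref{T:2}, $E\simeq F$. \qed

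\begin{thebibliography}{99}

\bibitem{BG} C. Bandt and S. Graf, Self-similar sets 7. A characterization of self-similar fractals with positive Hausdorff measure, Proc. Amer. Math. Soc. 114 (1992), 995--1001.

\bibitem{CJL} X. Chen, K. Jiang and W. Li, Lipschitz equivalence of a class of self-similar sets, Ann. Acad. Sci. Fenn. Math. 42 (2017), 585--591.

\bibitem{CP} D. Cooper and T. Pignataro, On the shape of Cantor sets, J. Differential Geom. 28 (1988), 203--221.

\bibitem{DS} G. David and S. Semmes, Fractured Fractals and Broken Dreams, Oxford University Press, 1997.

\bibitem{FM} K. J. Falconer and D. T. Marsh, On the Lipschitz equivalence of Cantor sets, Mathematika 39 (1992), 223--233.

\bibitem{FL} D.-J. Feng and K.-S. Lau, Multifractal formalism for self-similar measures with weak separation condition, J. Math. Pures Appl. 92 (2009), 407--428.

\bibitem{FHOR} J. M. Fraser, A. M. Henderson, E. J. Olson and J. C. Robinson, On the Assouad dimension of self-similar sets with overlaps, Adv. Math. 273 (2015), 188--214.

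\bibitem{G} A. G\'asp\'ar, Lipschitz surjections between self-similar sets, arXiv:2608.16471.

\bibitem{GLWX} Q. Guo, H. Li, Q. Wang and L. Xi, Lipschitz equivalence of a class of self-similar sets with complete overlaps, Ann. Acad. Sci. Fenn. Math. 37 (2012), 229--243.

\bibitem{H} J. E. Hutchinson, Fractals and self-similarity, Indiana Univ. Math. J. 30 (1981), 713--747.

\bibitem{JWX} K. Jiang, S. Wang and L. Xi, Lipschitz equivalence of self-similar sets with exact overlaps, Ann. Acad. Sci. Fenn. Math. 43 (2018), 905--912.

\bibitem{LN} K.-S. Lau and S.-M. Ngai, Multifractal measures and a weak separation condition, Adv. Math. 141 (1999), 45--96.

\bibitem{L} J. J. Luo, Self-similar sets, simple augmented trees, and their Lipschitz equivalence, arXiv:1612.00209.

\bibitem{Me} A. Messaoudi, Syst\`emes de num\'eration et automates, C. R. Math. Acad. Sci. Paris 334 (2002), 1043--1046.

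\bibitem{NW} S.-M. Ngai and Y. Wang, Hausdorff dimension of self-similar sets with overlaps, J. London Math. Soc. (2) 63 (2001), 655--672.

\bibitem{N} N. Nguyen, Iterated function systems of finite type and the weak separation property, Proc. Amer. Math. Soc. 130 (2002), 483--487.

\bibitem{RRX} H. Rao, H.-J. Ruan and L.-F. Xi, Lipschitz equivalence of self-similar sets, C. R. Math. Acad. Sci. Paris 342 (2006), 191--196.

\bibitem{S} A. Schief, Separation properties for self-similar sets, Proc. Amer. Math. Soc. 122 (1994), 111--115.

\bibitem{XX1} L.-F. Xi and Y. Xiong, Lipschitz equivalence class, ideal class and the Gauss class number problem, arXiv:1304.0103.

\bibitem{XX2} L.-F. Xi and Y. Xiong, Rigidity theorem of graph-directed fractals, arXiv:1308.3143.

\bibitem{XX3} L.-F. Xi and Y. Xiong, Algebraic criteria for Lipschitz equivalence of dust-like self-similar sets, J. London Math. Soc. (2) 103 (2021), 760--780.

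\bibitem{Z} M. P. W. Zerner, Weak separation properties for self-similar sets, Proc. Amer. Math. Soc. 124 (1996), 3529--3539.

\end{thebibliography}

\end{document}
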